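\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\trees}[1]{\mathcal{T}_{#1}}
\newcommand{\lang}{\mathrm{L}}
\newcommand{\qM}{\forall^{\ast}}
\newcommand{\eve}{\boldsymbol{\exists}}
\newcommand{\adam}{\boldsymbol{\forall}}
\newcommand{\dL}{\mathtt{L}}
\newcommand{\dR}{\mathtt{R}}
\newcommand{\init}{\mathrm{I}}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\heading}[1]{\par\medskip\noindent\textbf{#1}\ }

\title[The Category Quantifier on Game Automata]{A Short Proof of Category Quantifier Elimination for Game Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

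\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mio, Skrzypczak and Michalewski that the Baire category quantifier, applied to a game automaton over infinite trees, can be expressed by an alternating automaton of polynomial size.
\end{abstract}

\maketitle

\section{Introduction}

By theorems of B\"uchi and Rabin, Monadic Second Order logic is decidable over the natural numbers ($S1S$) and over the full binary tree ($S2S$), see~\cite{Thomas}. Michalewski and Mio~\cite{MM} proposed adding to this logic a second order version of Friedman's \emph{category quantifier}:
\[
\qM X.\,\phi \ \Longleftrightarrow\ \text{the sets $X$ that satisfy $\phi$ form a comeager family.}
\]
The main theorem of Mio, Skrzypczak and Michalewski~\cite[Theorem~6.1]{MSM} eliminates this quantifier over trees whenever $\phi$ is given by a \emph{game automaton} $\Aa$. The result of the elimination is an alternating automaton $\Bb$ of polynomial size. The automaton $\Bb$ takes a few lines to define, and the work lies in proving it correct. In this article we keep the automaton and simplify the proof.

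\heading{Results regarding $S2S$.}
We prove the theorem in full (Theorem~\ref{thm:main}). The proof in~\cite{MSM} converts a winning strategy in the acceptance game of $\Bb$ into a strategy in the Banach--Mazur game on trees. A play of the first game follows one branch, while a play of the second builds a whole tree. The conversion therefore maintains a growing family of simulated plays, synchronized across branches by five invariants. It has an inductive construction for each of the two kinds of round, and at the end it extracts a strategy for $\Aa$ from the limit of the family.

Our observation is that no synchronization is needed. Each finite play of $\Bb$, taken on its own, gives a dense open set of trees, and there are only countably many finite plays. On a tree that lies in all these sets, the winner of $\Bb$ also wins $\Aa$, by following a \emph{single} simulated play. This removes the Banach--Mazur game and its characterization theorem, the family of plays with its invariants, and the limit construction. The Baire property of regular languages is not needed either. The correctness proof uses only K\"onig's lemma, Baire's theorem and the determinacy of acceptance games.

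\heading{Results regarding $S1S$.}
The elimination of $\qM$ over $\omega$-words has a separate proof in~\cite[Section~4]{MSM}. Here it is the case of trees with one direction (Corollary~\ref{cor:words}).

\heading{Related Work.}
The closest work is~\cite{MSM}, which repairs, for game automata, a faulty argument of~\cite{MM}. From~\cite{MSM} we take the automaton $\Bb$ and the use of K\"onig's lemma to bound a turn of the winning player.

The idea of reading dense open sets off a strategy is classical: it underlies the proof of the Banach--Mazur theorem, see~\cite[Section~8.H]{Kechris}. It has also been used to show that a player wins comeagerly many games in a family. Results of this type appear in the work of Kechris~\cite{KechrisForcing} and of Schilling and Vaught~\cite{SV}. Kastner and Lyons~\cite[Theorem~3]{KL} give a concise proof of one, which they attribute to Solovay, and our Lemma~\ref{lem:transfer} has the same shape. In their auxiliary game, however, the players choose open subsets of the whole space, which a finite automaton moving along one branch cannot do. We do not invoke any of these results.

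\section{Technical Background}

Alphabets are finite and non-empty. The set of \emph{directions} is $D=\{\dL,\dR\}$. A \emph{node} is a word $u\in D^\ast$, and its \emph{depth} is its length $|u|$. A \emph{tree} over $\Gamma$ is a function $x\colon D^\ast\to\Gamma$, and $\trees{\Gamma}$ is the set of these trees. We identify functions with their graphs, and a pair $(t,x)\in\trees{\Sigma}\times\trees{\Gamma}$ with a tree over $\Sigma\times\Gamma$.

\subsection{Topology}

A \emph{pattern} is a function $p$ from a finite set of nodes to $\Gamma$. It is a \emph{prefix of height $n$} if its domain consists of all nodes of depth less than $n$. The non-empty sets
\[
[p]\eqdef\{x\in\trees{\Gamma}\mid p\subseteq x\}
\]
form a basis of the topology of $\trees{\Gamma}$. In particular, every non-empty open set contains sets $[s]$ for prefixes $s$ of arbitrarily large height. A set is \emph{comeager} if it contains a countable intersection of dense open sets. By Baire's theorem, comeager subsets of $\trees{\Gamma}$ are dense.

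\subsection{Alternating automata}

An \emph{alternating Muller automaton} $\Aa$ over $\Sigma$ has a finite set of states $Q$, an initial state $q_\init$, a family $\Ff$ of \emph{accepting} subsets of $Q$, and a \emph{transition} $\delta(q,a)$ for each $q\in Q$ and $a\in\Sigma$. A transition is an expression built with $\vee$ and $\wedge$ from atoms $(d,q')\in D\times Q$.

The \emph{acceptance game} $\Aa(t)$ on $t\in\trees{\Sigma}$ is played by $\eve$ and $\adam$ from the configuration $(\epsilon,q_\init)$. In a round starting at $(u,q)$ they select an atom $(d,q')$ of $\delta(q,t(u))$, with $\eve$ resolving disjunctions and $\adam$ conjunctions, and move to $(ud,q')$. A play is won by $\eve$ if the set of states seen infinitely often is accepting, and by $\adam$ otherwise. We say that a player \emph{wins} a game if that player has a winning strategy, and we put $\lang(\Aa)\eqdef\{t\mid \eve\text{ wins }\Aa(t)\}$.

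We rely on two standard facts. First, every acceptance game is won by one of the players, as its winning condition is Borel~\cite{Martin}. Second, alternating Muller automata recognize exactly the \emph{regular} (that is, $S2S$ definable) languages, and the translations are effective~\cite{MS,Thomas}.

In a \emph{game automaton} every transition is either $\bigvee_{d\in D}(d,q_d)$ or $\bigwedge_{d\in D}(d,q_d)$. Its \emph{owner} is $\eve$ in the first case and $\adam$ in the second. The owner thus picks a direction, and the direction determines the next state.

The \emph{size} of an automaton counts its states, transitions and acceptance condition. We write the condition as a Boolean formula whose variables are the states. A list of accepting sets is a special case, namely a formula in disjunctive normal form.\footnote{No encoding is specified in~\cite{MSM}. Since we use their automaton $\Bb$, our size bound agrees with theirs under any convention. Listing the accepting sets of $\Bb$ one by one may take exponential space, there as here.}

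\section{S2S and the category quantifier}
\label{sec:trees}

In this section we prove the main theorem.

\begin{thm}[{\cite[Theorem~6.1]{MSM}}]
\label{thm:main}
Given a game automaton $\Aa$ over $\Sigma\times\Gamma$, put
\[
L_t\eqdef\{x\in\trees{\Gamma}\mid (t,x)\in\lang(\Aa)\},
\qquad
\qM\lang(\Aa)\eqdef\{t\in\trees{\Sigma}\mid L_t\text{ is comeager}\}.
\]
From $\Aa$ one can compute an alternating Muller automaton $\Bb$ of polynomial size such that $\lang(\Bb)=\qM\lang(\Aa)$. In particular, $\qM\lang(\Aa)$ is regular.
\end{thm}

We first recall the automaton $\Bb$ of~\cite{MSM}. Let $Q,q_\init,\delta,\Ff$ be the components of $\Aa$. The states of $\Bb$ are the pairs $(q,r)\in Q\times\{\eve,\adam\}$, and the initial one is $(q_\init,\adam)$. We say that $r$ \emph{holds the pen}. At a node $u$, in a state $(q,r)$, a round of $\Bb(t)$ has two steps.
\begin{enumerate}
\item Player $r$ \emph{writes} a letter $b\in\Gamma$ at $u$ and names the next holder $r'$ of the pen. If $r'\neq r$, we say that $r$ \emph{passes}.
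\item The owner of $\delta(q,(t(u),b))$ picks one of its atoms $(d,q_d)$. The play moves to the node $ud$ and the state $(q_d,r')$.
\end{enumerate}
A player who eventually holds the pen forever loses. If there are infinitely many passes, the winner is decided by applying $\Ff$ to the $Q$-components of the states.

This describes an automaton with $2|Q|$ states. Each transition has $4|\Gamma|$ atoms, one for each triple $(b,r',d)$, with the choices of $\eve$ written as disjunctions and those of $\adam$ as conjunctions. The acceptance condition is $I_{\adam}\wedge(\neg I_{\eve}\vee\varphi)$, where $I_r=\bigvee_{q\in Q}(q,r)$, and $\varphi$ is the formula for $\Ff$ with each variable $q$ replaced by $(q,\eve)\vee(q,\adam)$. Hence $\Bb$ is computable from $\Aa$ and has polynomial size. Its correctness comes from the next lemma.

\begin{lem}
\label{lem:transfer}
Suppose that a player $P$ wins $\Bb(t)$. Then there are a comeager set $G\subseteq\trees{\Gamma}$ and a pattern $p_0$, empty if $P=\eve$, such that $P$ wins $\Aa(t,x)$ for every $x\in G\cap[p_0]$.
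\end{lem}

Indeed, if $t\in\lang(\Bb)$ then the lemma gives $G\subseteq L_t$, so $L_t$ is comeager. Otherwise $\adam$ wins $\Bb(t)$, and $L_t\cap G$ misses the non-empty open set $[p_0]$. By Baire's theorem $L_t\cap G$ is not comeager, and so neither is $L_t$.

We turn to the proof of the lemma. Let $\bar P$ be the opponent of $P$. From now on $P$ follows a fixed winning strategy $\sigma$ in $\Bb(t)$. The plan is to let $\bar P$ write the letters of $x$, and pass at a moment when $\sigma$ is going to answer with letters of $x$ as well.

\heading{Stages.}
A \emph{history} is a finite initial sequence $h$ of rounds of $\Bb(t)$, consistent with $\sigma$, after which $\bar P$ holds the pen. Its number of rounds $|h|$ is the depth of the node it reaches. We assemble plays from \emph{stages} of two kinds.
\begin{itemize}
\item The \emph{opening} starts at the initial configuration and lasts as long as $P$ holds the pen. If $P=\eve$, it has no rounds.
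\item The \emph{exchange} $(h,s)$ is defined for every history $h$ and every prefix $s$ of height $n>|h|$. It starts after $h$. Player $\bar P$ writes $s(u)$ at each visited node $u$ of depth less than $n$, and passes at depth $n-1$ and not before. The exchange then lasts as long as $P$ holds the pen.
\end{itemize}
Within a stage, the only moves left open are the directions picked by $\bar P$. When a stage ends, the play so far is a history. For a stage $S$, let $w(S)$ be the set of pairs $(u,b)$ such that, for some choice of these directions, $b$ is written at $u$ during $S$.

\begin{clm}
\label{cl:pattern}
Every stage $S$ ends, whichever directions $\bar P$ picks, and $w(S)$ is a pattern.
\end{clm}

\begin{proof}
If $S$ went on forever, then $P$ would eventually hold the pen forever and lose, although $\sigma$ is winning. So the finitely branching tree of ways to play $S$ has no infinite branch. By K\"onig's lemma it is finite, and hence so is $w(S)$.

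A node $u$ spells out all the directions taken on the way to it, and all other moves are prescribed by $S$ and $\sigma$. So there is at most one way to reach $u$ in $S$, and at most one letter can be written there. Thus $w(S)$ is a function.
\end{proof}

\heading{The comeager set.}
Let $p_0$ be the pattern $w(S)$ of the opening $S$. For a history $h$, define the open set
\[
U_h\eqdef\bigcup\big\{\,[w(h,s)]\ \big|\ s\text{ is a prefix of height greater than }|h|\,\big\}.
\]
The patterns $s$ and $w(h,s)$ agree wherever both are defined, because at those nodes $\bar P$ copies $s$. So $U_h$ meets $[s]$ for every prefix $s$ of height greater than $|h|$, which means that $U_h$ is dense. There are countably many histories, hence $G\eqdef\bigcap_h U_h$ is comeager.

\heading{How $P$ wins.}
Let $x\in G\cap[p_0]$. For each history $h$ fix a prefix $s_h$ of height greater than $|h|$ with $w(h,s_h)\subseteq x$. While playing $\Aa(t,x)$, Player~$P$ runs one play of $\Bb(t)$ on the side. This play begins with the opening, and whenever a stage ends in a history $h$, it continues with the exchange $(h,s_h)$.

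Suppose that both plays are at the same node $u$ and the same state $q$ of $\Aa$, as they are initially. The current stage $S$ satisfies $w(S)\subseteq x$, so the letter written at $u$ is $x(u)$. Both plays therefore face the transition $\delta(q,(t(u),x(u)))$. If $P$ owns it, then $P$ uses in $\Aa(t,x)$ the direction given by $\sigma$. If $\bar P$ owns it, then $P$ copies the opponent's direction to the side play, as the stage allows. In either case the plays again reach the same node and the same state of $\Aa$.

The side play is consistent with $\sigma$, so it is won by $P$. It has infinitely many passes, because every stage ends and every exchange contains a pass. Its winner is thus decided by $\Ff$ from the sequence of states of $\Aa$. The play of $\Aa(t,x)$ has the same sequence of states, so it is won by $P$ too. This proves Lemma~\ref{lem:transfer} and Theorem~\ref{thm:main}.\qed

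\section{S1S and the category quantifier}

Apart from the count of atoms, Section~\ref{sec:trees} uses only that $D$ is finite and non-empty. When $D$ has one element, trees are $\omega$-words and game automata are deterministic Muller automata (the owners are irrelevant and can be fixed arbitrarily).

\begin{cor}[{\cite[Theorem~4.1]{MSM}}]
\label{cor:words}
Formulas of $S1S+\qM$ can be effectively translated into equivalent formulas of $S1S$.
\end{cor}

\begin{proof}
Over $\omega$-words, $S1S$ formulas, deterministic Muller automata and alternating Muller automata are effectively equivalent~\cite{MS,Thomas}. Take a subformula $\qM X.\,\psi$ in which $\psi$ has no category quantifier. Translate $\psi$ into a deterministic automaton, apply Theorem~\ref{thm:main} with one direction, and translate $\Bb$ back into $S1S$. This removes one occurrence of $\qM$, and we repeat until none is left.
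\end{proof}

\section{Open Problems}

The restriction to game automata is used in the second paragraph of the proof of Claim~\ref{cl:pattern}, and that step fails without it. For $\Gamma=\{0,1\}$, consider a non-deterministic automaton that guesses the letter $x(\dL)$ at the root and checks the guess one step later. It accepts every tree. Yet $\adam$ wins the corresponding game with a pen, by waiting for the guess, moving left, writing the other letter, and from then on passing at every opportunity. Here the opening can reach the node $\dL$ in two ways, and they write different letters. Our argument therefore does not settle the following question from~\cite{MSM}, to which we know no answer.

\medskip
\noindent\textbf{Problem 1.} Can $\qM$ be eliminated from all formulas of $S2S+\qM$, or is this logic at least decidable?

\end{document}
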